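# Chiral Restoration in Hot Lattice QCD: No Goldstone Pion without a Condensate

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper shows that, in Hamiltonian lattice QCD, the vanishing of $\langle\bar\psi\psi\rangle$ restores chiral symmetry completely. The symmetry restored is the one generated by the zero temperature charge

$$Q_5=\sum_x\psi_x^\dagger\gamma_5\psi_x$$

and its flavor partners.

Chang [1] argued for a different picture. From the hard thermal loop action he obtained a thermal vacuum that has no condensate but still breaks $Q_5$. He proposed a time-nonlocal order parameter for it, and concluded that the pion stays a Goldstone boson above $T_c$. Stern [2] later proposed symmetry breaking without a condensate at $T=0$.

The closest earlier result is that of Kogan, Kovner and Shifman [3]. They apply Weingarten's inequality [4] to exclude breaking with an unbroken discrete axial group, and note that the argument extends to $T>0$. It requires the pseudoscalar correlator to decay faster than the pion contribution to the axial correlator, which they infer from a massive lowest state in that channel. Tanizaki [5] excludes the same pattern in the vacuum by anomaly matching. Zhang and Bultinck [6] obtain inequalities of Weingarten's type for bilinears in sign-problem-free lattice models.

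I make no assumption about the spectrum or the pattern of breaking, and I allow any number of quark and gluon fields. For every local order parameter $O$ and every $\varepsilon>0$, I prove

$$|\langle O\rangle|\le C_{O,\varepsilon}\,|\langle\bar\psi\psi\rangle|^{1-\varepsilon},$$

uniformly in the volume, in the quark mass, and in the temperature down to $T=0$. A second inequality bounds every non-singlet equal-time correlator by the pion correlator, uniformly in the distance. Together they settle the question raised in [1] for this regularization, with the opposite answer.

The lattice spacing is fixed throughout, and the baryon density is zero. I use naive quarks, for which $Q_5$ is exactly conserved at the price of fermion doubling.

The difficulty is that a quark propagator in a given gauge field is unbounded as $m\to0$. Rare fields can therefore support a multi-quark expectation value while contributing nothing to $\langle\bar\psi\psi\rangle$, as instantons do for the 't Hooft vertex. Can an order parameter hide in such fields?

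## 2. Finite Temperature Hamiltonian

Take the gauge group $SU(N_c)$ with $N_c\ge3$, and $N_f\ge1$ flavors, on a three-dimensional torus of even side $L\ge4$. The Hamiltonian is [7]

$$H=\kappa\sum_\ell\Delta_\ell+H_{\rm mag}+\sum_{x,j}\Big(-\tfrac i2\psi_x^\dagger\alpha_jU_{x,j}\psi_{x+\hat\jmath}+{\rm h.c.}\Big)+m\sum_x\bar\psi_x\psi_x .$$

Here $\kappa>0$, $\Delta_\ell=\sum_a(E_\ell^a)^2$, and $H_{\rm mag}$ is any real multiple of $\sum_p{\rm Re\,tr}\,U_p$. Let $\mathcal U(\Omega)$ implement the gauge transformation $\Omega$, and let $P=\int d\Omega\,\mathcal U(\Omega)$ impose Gauss's law. Then

$$\langle O\rangle=Z^{-1}\,{\rm Tr}\,(Pe^{-\beta H}O),\qquad Z={\rm Tr}\,Pe^{-\beta H}.$$

The standard substitution $\psi_x=\alpha_1^{x_1}\alpha_2^{x_2}\alpha_3^{x_3}\chi_x$ turns the quark terms into

$$\chi^\dagger\big(h[U]\otimes1+mJ\otimes\gamma^0\big)\chi .$$

The first factor acts on sites and colors. On it $J=(-1)^{x_1+x_2+x_3}$, and the Hermitian hopping matrix $h$ anticommutes with $J$. The second factor acts on $2n=4N_f$ components, with $\gamma^0={\rm diag}(1_n,-1_n)$.

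At $m=0$ the rotations $\chi\to u\chi$, $u\in U(2n)$, are symmetries [7]. They include $e^{i\theta Q_5}$ and $SU(N_f)_L\times SU(N_f)_R$. I write $O^u$ for the rotated operator and $\bar O=\int du\,O^u$ for its singlet part.

A *box* is a cube of even side, together with its links. A *local operator* is a polynomial in the fields $U,\bar U,E,\chi,\chi^\dagger$ of a box. A *quark operator* involves only $\chi$ and $\chi^\dagger$. Put

$$M_x=-\bar\psi_x\psi_x,\qquad \Sigma=\langle M_x\rangle,\qquad \pi_x=\bar\psi_x\,i\gamma_5\lambda\,\psi_x ,$$

where $\lambda$ is any Hermitian flavor matrix with $\lambda^2=1$.

Now let $m>0$. Along a path $U(\tau)$, the components with $\gamma^0=\pm1$ evolve by $\dot S_\pm=-(h\pm mJ)S_\pm$, with $S_\pm(0)=1$. Therefore

$$\frac{d}{d\tau}S_+^\dagger JS_+=-2m\,S_+^\dagger S_+,\qquad \frac{d}{d\tau}S_+^\dagger JS_-=0 .$$

Since $h$ and $J$ are traceless, $S=\Omega S_+(\beta)$ belongs to

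$$\mathcal S=\{S:\ \det S=1,\ \ S^\dagger JS<J\},$$

and $\Omega S_-(\beta)=S^\flat:=J(S^\dagger)^{-1}J$. Such contraction semigroups are known from work on the sign problem [8].

Let $\Gamma$ denote second quantization. For $S\in\mathcal S$ and a quark operator $Y$, define

$$\Phi_S(Y)={\rm Tr}_{\rm Fock}\big[\Gamma(S^{\oplus n}\oplus(S^\flat)^{\oplus n})\,Y\big].$$

Let $f_j$ be bounded functions of the links, and write $f(\tau)=e^{\tau H}fe^{-\tau H}$. For $\beta\ge\tau_1\ge\dots\ge\tau_r\ge0$ the Feynman–Kac formula reads

$$\langle f_1(\tau_1)\cdots f_r(\tau_r)Y\rangle=\frac1Z\int d\Omega\int d\nu_\Omega\ \prod_jf_j(U(\tau_j))\ \Phi_S(Y).\tag{1}$$

The positive measure $\nu_\Omega$ is that of Brownian paths closing up to $\Omega$, weighted by $e^{-\int H_{\rm mag}}$.

**Lemma 1.** *For $S\in\mathcal S$, we have $\Phi_S(1)=|\det(1+S)|^{2n}>0$. Put $G=(1+S)^{-1}$ and write $J(2G-1)=R+iI$ with $R,I$ Hermitian. Then $R>0$, and $w_S=\Phi_S/\Phi_S(1)$ obeys Wick's theorem with*

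$$w_S(\chi\chi^\dagger)=\tfrac12+\tfrac12J\,(iI\otimes1+R\otimes\gamma^0).\tag{2}$$

*Proof.* An eigenvector of $S$ with eigenvalue $-1$ would contradict $S^\dagger JS<J$, so $G$ exists. Since $\det S=1$, we have $\det(1+S^\flat)=\overline{\det(1+S)}$. The matrix $A=J(1-S)(1+S)^{-1}$ has Hermitian part $R=G^\dagger(J-S^\dagger JS)G>0$. Replacing $S$ by $S^\flat$ replaces $A$ by $-A^\dagger$. The usual Gaussian trace formula now gives (2). ∎

All the symmetry breaking in (2) is carried by $R$. In terms of color blocks, Wick's theorem gives

$$w_S(M_x)=n\,{\rm tr}R_{xx},\qquad w_S(\pi_x\pi_y)=\tfrac n2\big(\|I_{xy}\|_2^2+\|R_{xy}\|_2^2\big)\quad(x\ne y).\tag{3}$$

For the second formula, note that $\pi_x=\chi_x^\dagger(J\otimes i\gamma^0\gamma_5\lambda)\chi_x$, and that $i\gamma^0\gamma_5\lambda$ squares to one and anticommutes with $\gamma^0$.

This already shows what obstructs the vacuum of [1]. That state is Gaussian, so its symmetry breaking must appear in some equal-time bilinear. But $|R_{ij}|\le\frac12(R_{ii}+R_{jj})$, so the off-diagonal entries of $R$ cannot outlast the diagonal ones.

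## 3. $\langle\bar\psi\psi\rangle$ is a Complete Order Parameter

**Theorem.** *Fix $N_c$, $N_f$, the couplings, $\beta_0>0$, $m_0>0$ and $0<\varepsilon<1$.*

*(a) For every local operator $O$ there is a constant $C$ such that*

$$|\langle O-\bar O\rangle|\le C\,\Sigma^{1-\varepsilon}.$$

*(b) Let $O_1,O_2$ be local operators in boxes $X_1,X_2$, with $O_1$ gauge invariant and $\bar O_1=0$. There is a constant $C$ such that, for every translation $y\in(2\mathbb Z)^3$ with $X_1\cap(X_2+y)=\emptyset$,*

$$|\langle O_1\,O_2(y)\rangle|\le C\,\big(\Sigma+\Pi(y)\big)^{1-\varepsilon},\qquad \Pi(y)=\sum_{x\in X_1,\ x'\in X_2+y}\langle\pi_x\pi_{x'}\rangle .$$

*The constants do not depend on $L$, on $\beta\ge\beta_0$, on $m\in[0,m_0]$, or on $y$.*

The choice $O=\bar\psi\psi$ shows that the exponent in (a) cannot exceed one. By continuity in $m$ at fixed $L$, it suffices to treat $m>0$. From now on, $C$ denotes constants with the uniformity just stated.

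The proof has two parts. In this section I control the rare gauge fields, at the cost of inserting a flavor singlet operator $K$. In the next section I remove $K$.

The two cases are treated together, with the following notation.

- In case (a), $X$ is the box of $O$ and $\mathcal M=\sum_{x\in X}M_x$. The operator $F$ is a quark operator in $X$ with $\bar F=0$.
- In case (b), $X=X_1\cup(X_2+y)$ and $\mathcal M=\sum_{x\in X}M_x+\sum_{x\in X_1,\,x'\in X_2+y}\pi_x\pi_{x'}$. The operator $F=F_1F_2$ is a product of quark operators in the two boxes. We require that $\bar F_1=0$, and that each monomial of $F_1$ change the quark number by a multiple of $N_c$.

By (3), $\Phi_S(\mathcal M)\ge0$ for every $S\in\mathcal S$.

Let $V$ be the site-color space of $X$. It is a sum of one or two spaces $V_i$, one for each box. Let $\mathcal G$ be the product of the groups

$$SU(V_i,J)=\{g:\ g^\dagger Jg=J,\ \det g=1\}.$$

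Extend $g\in\mathcal G$ by the identity outside $X$, and let $\Gamma(g)$ act in the same way on all $2n$ components. Then $Sg\in\mathcal S$ and $(Sg)^\flat=S^\flat g$, so that

$$\Phi_S(\Gamma(g)Y)=\Phi_{Sg}(Y).\tag{4}$$

**Lemma 2.** *There is a finite set $\mathcal F\subset\mathcal G$, depending only on $V$ and $J|_V$, such that $K=\sum_{g\in\mathcal F}\Gamma(g)$ satisfies*

$$|\Phi_S(F)|\le C\,\Phi_S(K\mathcal M)\qquad\text{for all }S\in\mathcal S .$$

*Proof.* A subscript $V$ denotes the restriction of a matrix to $V$.

*Step 1: bounded propagators.* Suppose that $\|G_V\|\le C_0$. The number $w_S(F)$ is a fixed polynomial in the entries of $I_V$ and $R_V$. Since $R_V\ge0$, setting $R_V=0$ changes it by at most $C\,{\rm tr}R_V$.

At $R_V=0$ the contraction (2) is $U(2n)$ invariant. In case (a), the polynomial then equals its value on $\bar F=0$.

In case (b), the terms with no contraction between the boxes sum to zero for the same reason. No term has exactly one such contraction, because the quark numbers in $F_1$ differ from $\pm1$. The remaining terms are bounded by $C\|I_{12}\|_2^2$, where $I_{12}$ is the block joining the boxes.

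In both cases (3) gives

$$|\Phi_S(F)|\le C\,\Phi_S(\mathcal M),\tag{5}$$

with $C$ depending on $C_0$.

*Step 2: a compact set of environments.* Write $1+Sg=(1+S)\big(1+(1-G)(g-1)\big)$. Since $g-1$ is supported in $V$, the restricted propagator of $Sg$ is

$$G_V[g]=\big(G_V+(1-G_V)g\big)^{-1}G_V .$$

Multiply the pair $(G_V,\,1-G_V)$ on the left by an invertible matrix, to obtain a pair $(a,b)$ with $aa^\dagger+bb^\dagger=1$. Then

$$G_V[g]=(a+bg)^{-1}a,\qquad\|a\|\le1.\tag{6}$$

We also have $G_VJG_V^\dagger-(1-G_V)J(1-G_V)^\dagger=JR_VJ\ge0$. Hence $(a,b)$ lies in the compact set

$$\mathcal X=\{(a,b):\ aa^\dagger+bb^\dagger=1,\ \ aJa^\dagger\ge bJb^\dagger\}.$$

*Step 3: no environment is singular for all $g$.* Fix any $(a,b)\in\mathcal X$. Take $g_0=e^{-J}$ on $V$, so that $g_0Jg_0^\dagger<J$. Suppose that $v^\dagger(a+bg_0)=0$. Then

$$v^\dagger bJb^\dagger v\le v^\dagger aJa^\dagger v=v^\dagger b\,g_0Jg_0^\dagger\,b^\dagger v .$$

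This forces $b^\dagger v=0$. It follows that $a^\dagger v=0$, and so $v=0$. Thus $\det(a+bg_0)\neq0$.

Each box has equally many even and odd sites, so $g_0\in\prod_iSL(V_i)$. This connected complex group has $\mathcal G$ as a real form. The polynomial $\det(a+bg)$ is therefore nonzero on a dense subset of $\mathcal G$.

*Step 4: covering.* The operators $\Gamma(g)$, $g\in\mathcal G$, span a finite-dimensional space, and any dense subset of $\mathcal G$ spans the same space. So for each point of $\mathcal X$ there is an identity

$$1=\sum_jc_j\,\Gamma(g_j)$$

with finitely many terms and with every $a+bg_j$ invertible. The inverses stay bounded in a neighborhood of that point. Cover $\mathcal X$ by finitely many such neighborhoods, and let $\mathcal F$ contain all their $g_j$.

Given $S$, use the identity belonging to a neighborhood that contains its pair $(a,b)$. By (6), the bound (5) applies to each $Sg_j$ with a uniform constant. By (4),

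$$|\Phi_S(F)|\le\sum_j|c_j|\,|\Phi_{Sg_j}(F)|\le C\sum_{g\in\mathcal F}\Phi_{Sg}(\mathcal M)=C\,\Phi_S(K\mathcal M).\qquad∎$$

## 4. Quark Singlets from Gluon Dynamics

To remove $K$, I write it in terms of time derivatives of link variables. Formula (1) controls link variables at any times, and an interpolation inequality then controls their derivatives.

Let $\mathcal D$ be the algebra generated by $f$, $[H,f]$ and $[H,[H,f]]$, where $f$ runs over polynomial functions of single links. It is closed under taking adjoints.

**Lemma 3.** *The algebra $\mathcal D$ contains every $E_\ell^a$, and every $\Gamma(g)$ with $g\in\mathcal G$. Their expressions in the generators do not depend on $L$, $m$ or $y$.*

*Proof.* Normalize the electric field by $[E^a,U]=T^aU$, with ${\rm tr}\,T^aT^b=\frac12\delta^{ab}$. Only $\kappa\Delta_\ell$ fails to commute with $U=U_\ell$, and a direct computation gives

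$$E^a=\kappa^{-1}\sum_{c,d}(U^\dagger T^a)_{dc}\,[H,U_{cd}].$$

Hence $E^a$ and $[H,E^a]$ belong to $\mathcal D$.

For site-color indices $i,j$, put $\mathcal B_{ij}=\sum_{s=1}^{2n}\chi_{is}^\dagger\chi_{js}$. The hopping term on $\ell=(x,x')$ is $k(U)=k_+(U)+k_+(U)^\dagger$, where $k_+(U)$ is a nonzero multiple of $\sum_{c,d}U_{cd}\,\mathcal B_{xc,x'd}$.

The commutator $[E^a,H]$ equals $[E^a,k]$ plus a polynomial function of the links. Also, $\sum_a[E^a,[E^a,k]]$ is a nonzero multiple of $k$. Thus $k\in\mathcal D$.

Commutators with the $E^a$ generate left translations of $U$, and they keep $k$ in a finite-dimensional space. Therefore $k(zU)\in\mathcal D$ for all $z\in SU(N_c)$. Replace $z$ by $e^{2\pi i/N_c}z$. Because $N_c\ge3$, the two halves of $k$ acquire different phases, so $k_+(zU)\in\mathcal D$.

The group $SU(N_c)$ spans all matrices, so this remains true when $z$ is a matrix unit. Multiplying by entries of $U^\dagger$ and summing then gives $\mathcal B_{xc,x'd}\in\mathcal D$. Its adjoint is in $\mathcal D$ too.

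Commutators of these bilinears along the links of a box give the second quantization of all of $sl(V_i)$. Each $\Gamma(g)$ is a product of exponentials of such elements. In a finite-dimensional algebra, these exponentials are polynomials in their arguments. ∎

The electric fields are unbounded, so the derivatives need an estimate. Put $\delta=\beta_0/2$. For a finite set $B$ of links, put $\Delta_B=\sum_{\ell\in B}\Delta_\ell$ and $N=\lfloor\Delta_B^{1/2}\rfloor$.

**Lemma 4.** *Let $O_1,\dots,O_r$ be polynomials in the fields. Let $t_j\ge0$, with $t=t_1+\dots+t_{r-1}\le\delta$. Then*

$$\big|{\rm Tr}\big(Pe^{-(\beta-t)H}O_1e^{-t_1H}O_2\cdots e^{-t_{r-1}H}O_r\big)\big|\le CZ .$$

*Moreover, $\langle e^{sN}\rangle\le C_s$ for every $s>0$. The constants depend on the degrees, the coefficients and the number of sites and links involved, but not on their positions.*

*Proof.* Let $B$ contain all links on which the $O_j$ act.

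On the representation of $SU(N_c)^B$ with highest weight $\mu$, the operator $N$ differs from $|\mu|$ by a bounded amount. Multiplication by a fixed polynomial shifts $\mu$ by a bounded amount. Each $E^a_\ell$ with $\ell\in B$ commutes with $N$ and is bounded by $C(N+1)$. Hence $e^{sN}O_je^{-(s+1)N}$ is bounded for each $s$.

Write $H=H_1+W$, where $W$ collects the plaquette and hopping terms that contain a link of $B$. Then $H_1=\kappa\Delta_B+H'$, and $H'$ does not act on $B$. The operator $W$ is bounded and shifts $N$ by a bounded amount. So $e^{sN}We^{-sN}$ is bounded, locally uniformly in $s$. Put $H_2=H_1-\frac\kappa2\Delta_B$.

Starting from the range of $P$, the $O_j$ reach only finitely many representations of the group of gauge transformations. Let $Q$ project on these and on the trivial one. Then $Q=\int d\Omega\,q(\Omega)\,\mathcal U(\Omega)$, where $|q|$ is at most the sum of their squared dimensions. The projector $Q$ commutes with $H$, $H_1$, $H_2$ and $N$.

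For $i=1,2$, the trace ${\rm Tr}\,\mathcal U(\Omega)e^{-\beta H_i}$ factorizes. One factor comes from $H'$. It is nonnegative, by the Feynman–Kac formula and Lemma 1 applied with the links of $B$ deleted. Each link of $B$ contributes an average of the heat kernel on $SU(N_c)$, at a time at least $\beta_0\kappa/2$. These averages lie between two positive constants. Consequently

$${\rm Tr}\,Qe^{-\beta H_2}\le C\,{\rm Tr}\,Pe^{-\beta H_1}\le Ce^{\beta\|W\|}Z.\tag{7}$$

Fix $\sigma\ge0$. For $0\le t'\le\delta$, for $s'$ in a bounded interval, and for $s=s'+\sigma t'$, I claim the Schatten norm bound

$$\|e^{sN}e^{-t'H}e^{-s'N}Q\|_{\beta/t'}\le CZ^{t'/\beta}.\tag{8}$$

To prove it, expand $e^{-t'H}$ in its Dyson series in $W$, and distribute the weight over the time intervals. Each $W$ becomes $e^{s''N}We^{-s''N}$ with $s'\le s''\le s$. An interval of length $\theta$ carries the factor $e^{\theta(\sigma N-H_1)}$.

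Since $\sigma N\le\frac\kappa2\Delta_B+C$, the estimate (7) gives

$$\|e^{\theta(\sigma N-H_1)}Q\|_{\beta/\theta}\le e^{C\theta}Z^{\theta/\beta}.$$

By Hölder's inequality, the $j$th Dyson term is at most $e^{Ct'}(Ct')^jZ^{t'/\beta}/j!$. Summing over $j$ proves (8).

Now use cyclicity to move a factor $e^{-\delta H}$ to the right of $O_r$, and write

$$O_1e^{-t_1H}\cdots O_re^{-\delta H}=(O_1e^{-N})\,(e^Ne^{-t_1H}e^{-N})\,(e^NO_2e^{-2N})\cdots(e^{(r-1)N}O_re^{-rN})\,(e^{rN}e^{-\delta H}).$$

We may insert $Q$ next to each exponential of $H$. Apply (8) with $\sigma=0$ to the interior exponentials, and with $\sigma=r/\delta$ to the last one. The remaining factor has $\|Pe^{-\theta H}\|_{\beta/\theta}=Z^{\theta/\beta}$. Hölder's inequality gives the first assertion. The second follows in the same way from (8) with $s'=0$ and $t'=\delta$. ∎

**Lemma 5.** *Let $Y$ and $Y_+$ be quark operators with $|\Phi_S(Y)|\le\Phi_S(Y_+)$ for all $S\in\mathcal S$. Then, for every $D\in\mathcal D$ and $0<\varepsilon<1$,*

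$$|\langle DY\rangle|\le C\,\langle Y_+\rangle^{1-\varepsilon}.$$

*Proof.* By linearity, we may take $D={\rm ad}_H^{k_1}(f_1)\cdots{\rm ad}_H^{k_r}(f_r)$. On the simplex $\delta\ge\tau_1\ge\dots\ge\tau_r\ge0$, define

$$\phi(\tau)=\langle f_1(\tau_1)\cdots f_r(\tau_r)\,Y\rangle .$$

This function is smooth up to the boundary, because $H$ is elliptic on a compact manifold. We have $\langle DY\rangle=\partial^k\phi(0)$.

By (1), $|\phi|\le C\langle Y_+\rangle$. Derivatives of $\phi$ insert further commutators with $H$, and these are polynomials in nearby fields. So Lemma 4 bounds the derivatives of each fixed order $p$ uniformly.

What remains is the Landau–Kolmogorov argument. Take $p>|k|$ and $0<\eta\le\delta$. On the simplex of size $\eta$, the Taylor polynomial of $\phi$ of degree $p-1$ is bounded by $C(\langle Y_+\rangle+\eta^p)$. All norms on polynomials of that degree are equivalent, so rescaling gives

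$$|\partial^k\phi(0)|\le C\eta^{-|k|}\big(\langle Y_+\rangle+\eta^p\big).$$

Since $\langle Y_+\rangle\le\|Y_+\|$, we may take $\eta$ proportional to $\langle Y_+\rangle^{1/p}$. Choose $p\ge|k|/\varepsilon$. ∎

**Proof of the Theorem.** By Lemma 3, $K\in\mathcal D$. Lemma 5 with $Y=Y_+=\mathcal M$ gives

$$\langle K\mathcal M\rangle\le C\langle\mathcal M\rangle^{1-\varepsilon/2}.\tag{9}$$

Expand each given operator as $\sum_iD_iF_i$, where the $D_i$ are linearly independent polynomials in $U,\bar U,E$ and the $F_i$ are quark operators. Every $D_i$ is in $\mathcal D$. The average over $U(2n)$ acts only on the $F_i$.

The constant center transformation also acts only on the $F_i$. In case (b), gauge invariance of $O_1$ therefore makes its quark numbers multiples of $N_c$.

It follows that $O-\bar O$, or $O_1O_2(y)$, is a finite sum of terms $DF$, with $D\in\mathcal D$ and $F$ as in Lemma 2. Apply Lemma 5 with $Y=F$ and $Y_+=CK\mathcal M$, and then (9):

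$$|\langle DF\rangle|\le C\langle K\mathcal M\rangle^{1-\varepsilon/2}\le C\langle\mathcal M\rangle^{1-\varepsilon}.$$

Finally, $\langle\mathcal M\rangle=|X|\Sigma$ in case (a), and $\langle\mathcal M\rangle=|X|\Sigma+\Pi(y)$ in case (b). ∎

## 5. The Pion above $T_c$

The order parameter of [1] involves fields at different real times. One may also ask about order that a small quark mass fails to select. The theorem covers both.

**Corollary.** *(i) Take any sequence with $L\to\infty$, $\beta\ge\beta_0$, $m\to0$ and $\Sigma\to0$. For any bounded operators $O_j$ supported in a fixed box, any real times $t_j$, and any $u\in U(2n)$,*

$$\langle O_1(t_1)\cdots O_r(t_r)\rangle-\langle O_1^u(t_1)\cdots O_r^u(t_r)\rangle\to0,$$

*where now $O(t)=e^{itH}Oe^{-itH}$.*

*(ii) Fix $\beta$, and suppose that $\lim_{m\downarrow0}\limsup_{L\to\infty}\Sigma=0$. Then the Gibbs state at $m=0$ has no non-singlet long-range order. That is, for every gauge invariant local $O$ with $\bar O=0$,*

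$$L^{-6}\sum_{y,y'\ {\rm even}}\langle O(y)^\dagger O(y')\rangle\to0 ,$$

*where $y,y'$ denote translations by even vectors.*

*Proof of (i).* First take all times equal to zero. By Lemma 4, the reduced density matrices of a fixed box have uniformly bounded moments ${\rm Tr}\,\rho\,e^{sN}$. The spectral subspaces of $N$ in the box are finite dimensional, so these matrices form a precompact set in trace norm. Any limit $\rho$ has the same moment bounds. By part (a) of the theorem, it is invariant on all polynomials in the fields.

Let $\mathcal E$ be a real linear combination of the electric fields in the box. The moment bounds let us sum the power series of $e^{i\mathcal E}$. Thus $\rho$ is invariant on the operators $f(U)\,e^{i\mathcal E}F$, with $f$ a polynomial and $F$ a quark operator. These span a weakly dense algebra, so $\rho$ is invariant on all bounded operators of the box.

For nonzero times I use the Lieb–Robinson estimate for unbounded on-site terms and bounded finite-range interactions [9]. It states that $O(t)$ is approximated in norm, uniformly in the volume, by the evolution generated by the terms of $H$ inside a sufficiently large box $X'$. Dropping the mass term in $X'$ costs at most $Cm|t||X'|\,\|O\|$. The remaining evolution commutes with $U(2n)$, so the equal-time statement applies in $X'$. Take the limit along the sequence, and then enlarge $X'$.

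*Proof of (ii).* I first pass from $\Sigma$ to long-range order of $M_{\rm tot}=\sum_xM_x$, by a form of Griffiths' argument [10]. The functions

$$z_L(\xi)=Z(m=\xi/L^3)\,/\,Z(m=0)$$

are entire, and $|z_L(\xi)|\le e^{\beta|\xi|\|M_x\|}$. The function $\log Z$ is convex in $m$, with derivative $\beta L^3\Sigma\ge0$. Hence

$$0\le\log z_L(\xi)\le\beta\xi\,\Sigma(m)\qquad\text{for }0\le\xi\le mL^3 .$$

So $z_L(\xi)\to1$ for all $\xi\ge0$, and Vitali's theorem gives $z_L''(0)\to0$. This says that the Duhamel two-point function $(M_{\rm tot},M_{\rm tot})$ at $m=0$ is $o(L^6)$.

In an energy basis, the inequality $\frac x2\coth\frac x2\le1+\frac{x^2}{12}$ gives

$$\langle M_{\rm tot}^2\rangle\le(M_{\rm tot},M_{\rm tot})+\tfrac\beta{12}\big\langle[M_{\rm tot},[H,M_{\rm tot}]]\big\rangle .$$

Only the hopping terms contribute to the double commutator, so it is $O(L^3)$. Thus $\langle M_{\rm tot}^2\rangle=o(L^6)$.

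At $m=0$, symmetry gives $\Sigma=0$ and $\langle\pi_x\pi_{x'}\rangle=\langle M_xM_{x'}\rangle$. These correlators are nonnegative, so the average of $\Pi(y)$ over $y$ tends to zero. Part (b) of the theorem and Jensen's inequality now handle all pairs of disjoint boxes. The $O(L^3)$ overlapping pairs are bounded by Lemma 4. ∎

The correlator $\langle\bar\psi(\vec x,t)\psi(\vec x,t')\rangle$ changes sign under $\psi\to i\gamma_5\psi$. By (i), it vanishes at all $t,t'$ in the chiral limit whenever the condensate does. This correlator is the integrand of the order parameter of [1], which is therefore zero in the massless theory.

Likewise, $\langle[Q_5^a,O]\rangle\to0$ for every local $O$, because this commutator has no singlet part. The Goldstone theorem then has no broken charge to act on, and it cannot keep the pion massless.

The theorem also constrains the transition itself. If the condensate vanishes as a power of $T_c-T$, or as a power of $m$ at $T_c$, then every other local order parameter vanishes with at least the same exponent. No window of temperature has chiral order without a condensate.

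The pion does keep a special role. At $m=0$, part (b) shows that no gauge invariant non-singlet channel has a smaller screening mass, however many quarks it contains. At a critical point, no such channel has a smaller decay exponent. Screened pion-like excitations above $T_c$, of the kind discussed in [11], are fully compatible with these results.

I have not proved that $\Sigma$ vanishes at high temperature. That is taken as the premise here, as it is in [1]. The constants depend on the lattice spacing, and I make no claim about the continuum limit or about an anomalous $U(1)_A$. Within these bounds, the condensate alone decides whether chiral symmetry is broken.
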